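\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aem}{\alpha_{\rm em}}
\newcommand{\sq}{\slashed{q}}
\newcommand{\se}{\slashed{e}}
\newcommand{\slp}{\slashed{p}}
\newcommand{\seps}{\slashed{\epsilon}}
\allowdisplaybreaks

\begin{document}

\begin{titlepage}
\begin{center}
\hfill Claude. Autonomous unpublished manuscript

\vspace{2.5cm}
{\large\bf Analysis of $J/\psi\to\gamma\nu\bar\nu$ decay beyond the lowest order}
\vspace{1cm}
\end{center}
\begin{abstract}
\noindent
The decay $J/\psi\to\gamma\nu\bar\nu$ is the irreducible background in searches for $J/\psi\to\gamma~+$ invisible. Its branching ratio has been given as $0.7\times10^{-10}$ at the lowest order and as $1.04(7)(8)\times10^{-10}$ in lattice QCD, in both cases with a single form factor. We obtain the two form factors of the decay, and the total width, in closed form at order $\alpha_s$ and at order $v^2$. The axial Ward identity fixes the end point of the photon spectrum in terms of a pseudoscalar form factor that is known nonperturbatively to 2\%. For invisible masses below 1.2~GeV this leads to a branching ratio of $(0.83\pm0.05)\times10^{-11}$. Assuming that a spectral density does not change sign, we also bound the whole spectrum from both sides and find ${\rm Br}(J/\psi\to\gamma\nu\bar\nu)=(2.7\pm0.3)\times10^{-11}$, about four times smaller than the direct lattice value.
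\end{abstract}
\end{titlepage}

A single photon with missing energy in $J/\psi$ decay is a clean signature of light, weakly coupled particles. It has been searched for by CLEO \cite{CLEO} and, for invisible masses up to 1.2~GeV, by BESIII \cite{BES}. The standard model contribution, $J/\psi\to\gamma\nu\bar\nu$, was computed by Gao \cite{Gao} at the lowest order of the color-singlet model, with a branching ratio of $0.7\times10^{-10}$. A super tau-charm factory may reach this level, and Meng {\it et al.} \cite{Meng} have therefore carried out a lattice calculation, which gives $1.04(7)(8)\times10^{-10}$. They kept the tensor structure of the lowest-order amplitude. Be\v{c}irevi\'c {\it et al.} \cite{Bec} then pointed out that the rate depends on two independent form factors, but did not compute them.

In this paper we will calculate both form factors, including the first radiative and relativistic corrections, and then determine the branching ratio with a nonperturbative normalization. The normalization rests on an old observation of Fayet \cite{Fayet}, that a light longitudinal boson with axial couplings is emitted like an axion. It allows us to use the lattice calculation of $J/\psi\to\gamma a$ by the HPQCD Collaboration \cite{HPQCD}, where $a$ is an axion-like particle. The closest perturbative work concerns decays into a photon and a pseudoscalar \cite{Nason,Bauer} and the crossed process $Z\to J/\psi\,\gamma$ \cite{WY,HP,Zhigher}. Some of those results will serve as checks. To our knowledge, the corrections to $J/\psi\to\gamma\nu\bar\nu$ have not been given before.

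We write the process as
\begin{equation}
J/\psi(P,\epsilon)\to\gamma(q,e)+\nu\bar\nu(k),\qquad s=k^2,\qquad t=\frac{s}{M^2},\qquad x=1-t=\frac{2E_\gamma}{M},
\end{equation}
where $M$ is the $J/\psi$ mass, $E_\gamma$ is the photon energy in its rest frame, and $\epsilon$, $e$ are real polarization vectors. As in Refs.~\cite{Gao,Meng,HPQCD}, we work at the lowest electroweak order and neglect OZI-suppressed contributions. Their size is estimated below. By charge conjugation only the axial charm current enters, and the amplitude is $(G_F/\sqrt2)H^\mu\,\bar u\gamma_\mu(1-\gamma_5)v$ with $H^\mu=\langle\gamma|\frac12\bar c\gamma^\mu\gamma_5c|J/\psi\rangle$. Let $[a,b,c,d]$ denote the contraction of four vectors with the Levi-Civita tensor. For any vector $n$, and up to an overall phase,
\begin{equation}\label{decomp}
n\cdot H=\sqrt{4\pi\aem}\,Q_c\Big\{F_1[n,q,e,\epsilon]+F_2\,(\epsilon\cdot q)[n,q,e,P]+F_3\,(n\cdot k)[P,q,e,\epsilon]\Big\}.
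\end{equation}
Apart from conventions, this is the decomposition of Ref.~\cite{Bec}. The only other structure linear in the dual field strength of the photon is $(n\cdot q)[P,q,e,\epsilon]$. The Schouten identity reduces it to the first two with polynomial coefficients, so the $F_i(s)$ have no kinematic singularities. We define
\begin{equation}\label{LTP}
F_L=F_1,\qquad F_T=F_1+ME_\gamma F_2,\qquad F_P=F_1+sF_3 .
\end{equation}
For each flavor, the neutrino tensor integrates to $(k_\mu k_\nu-s g_{\mu\nu})/3\pi$. When $k_\mu k_\nu-sg_{\mu\nu}$ is contracted with the square of the curly bracket, a transverse $J/\psi$ gives $2M^2E_\gamma^2F_L^2$ and a longitudinal one gives $2sE_\gamma^2F_T^2$, summed over polarizations. For three flavors the spectrum is thus
\begin{equation}\label{rate}
\frac{d\Gamma}{dx}=\frac{Q_c^2\aem G_F^2M^5}{96\pi^2}\,x^3\left[F_L^2+(1-x)F_T^2\right],
\end{equation}
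in agreement with Ref.~\cite{Bec}. At the lowest order $F_L=F_T=F_P=F_0/x$, where
\begin{equation}
F_0=2f_{J/\psi}/M=0.265
\end{equation}
for the decay constant $f_{J/\psi}=410.4(1.7)$~MeV \cite{Hatton}. With $f_{J/\psi}^2=12|\psi(0)|^2/M$, the resulting width $\Gamma_0=Q_c^2\aem G_F^2M^5F_0^2/144\pi^2$ is that of Ref.~\cite{Gao}.

Let us first fix the normalization. For the quark-connected amplitude the axial Ward identity has no anomaly, and the axial charge commutes with the electromagnetic current. Hence $k\cdot H$ equals, up to a phase, $\langle\gamma|m_c\bar c\gamma_5c|J/\psi\rangle$. Ref.~\cite{HPQCD} parametrizes this matrix element by a function $\tilde F(s)$, defined in its eqs.~(3) and (5). Setting $n=k$ in eq.~(\ref{decomp}) gives $F_P=\tilde F/x$. Since there is no massless hadron, $F_3$ has no pole at $s=0$, and eq.~(\ref{LTP}) implies
\begin{equation}\label{ward}
F_L(0)=\tilde F(0),\qquad F_T(M^2)=F_L(M^2).
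\end{equation}
No expansion in $\alpha_s$ or in the quark velocity $v$ has been made here.

Table IV of Ref.~\cite{HPQCD} lists $\tilde F(0)=0.22158(58)$, $0.20860(44)$ and $0.20340(67)$ for charm masses 0.664, 0.450 and 0.274 in lattice units. We extrapolate in the square of this mass. A straight line through the last two points gives 0.2003, and a parabola through all three gives 0.2009. The fine ensemble with physical light quarks, $0.20938(41)$ at mass 0.433, lies 0.0015 above the parabola. We therefore take
\begin{equation}\label{input}
\tilde F(0)=0.202\pm0.004,
\end{equation}
where the error is the 2\% that Ref.~\cite{HPQCD} states as an upper limit for its continuum result. Because $F_T$ drops out of eq.~(\ref{rate}) at $x=1$, the end point of the spectrum is now determined:
\begin{equation}\label{endpoint}
\left.\frac{d\Gamma}{dE_\gamma}\right|_{E_\gamma=M/2}=\frac{Q_c^2\aem G_F^2M^4}{48\pi^2}\,\tilde F(0)^2 .
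\end{equation}
This is only $0.58\pm0.02$ times the lowest-order value.

Next we turn to the dependence on the photon energy. In nonrelativistic QCD \cite{BBL} the form factors can be written as
\begin{equation}\label{nrqcd}
F_i=\frac{F_0}{x}\left[1+\frac{C_F\alpha_s}{4\pi}\,c_i(x)+\av{v^2}\,d_i(x)+O(\alpha_s^2,\alpha_sv^2,v^4)\right],\qquad i=L,T,P,
\end{equation}
with $C_F=4/3$. Let $\theta=\arccos\sqrt x$, which is imaginary for $x>1$, and let
\begin{gather}
\ell=\frac{\ln2x}{1-2x},\qquad \rho=\frac{1+2x\ell}{1-2x},\qquad T=\theta\tan\theta,\qquad K=\ln 2x+2T,\nonumber\\
U=\frac{\pi^2}{6}-{\rm Li}_2(1-2x),\qquad W=\frac{\pi^2}{4}-\theta^2,\label{functions}\\
C_1=-\frac{U}{2x},\qquad C_2=\frac{U-2W}{2x},\qquad B=\frac{K+(1-x)C_2}{x}.\nonumber
\end{gather}
These functions are regular for all $x>0$. The calculation, which is given in the Appendix, yields
\begin{align}
c_L&=2(1-x)(\ell-\rho)-2C_1+4xC_2-4(2-x)B,\label{cL}\\
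c_T&=-2-2x\rho-4(1-x)\ell-12T-2C_1+2(4x-3)C_2-4(2-x)B,\label{cT}\\
c_P&=2(1-x)(\ell+\rho)-2C_1+4xC_2-4xB,\label{cP}\\
d_L&=d_T=\frac{x-2}{3x},\qquad d_P=-\frac13 .\label{d}
\end{align}
At the end point $c_L=c_P=-\pi^2/4-4\ln2$ and $d_L=d_P$, as eq.~(\ref{ward}) requires, while $c_T=-8\ln2$.

These expressions can be compared with known results in three ways. First, although $c_P$ is obtained here from the axial current, the combination
\begin{align}
4-\frac{c_P}{2}={}&\frac{3-7x}{1-2x}+\frac{1-7x+8x^2}{(1-2x)^2}\ln2x+4T+\frac{2(1-2x)}{x}\,\theta^2\nonumber\\
&-\frac{1-4x}{2x}\,{\rm Li}_2(1-2x)-\frac{5-8x}{2x}\,\frac{\pi^2}{6}
\end{align}
is the function $a_P(x)$ that describes the one-loop correction to pseudoscalar emission \cite{Nason,Bauer}. Second, $c_L$ and $c_T$ both approach $4-8\pi/(3\sqrt x)$ as $x\to0$. If the amplitude is normalized to $\psi(0)$ in place of $f_{J/\psi}$, then $c_i$ is replaced by $c_i-8$, and the correction factor becomes
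\begin{equation}\label{soft}
1-\frac{2C_F\alpha_s}{3\sqrt x}-\frac{C_F\alpha_s}{\pi}.
\end{equation}
The second term is the Coulomb correction to electric dipole emission, known from positronium \cite{soft}. The third is the standard correction to the axial current at threshold. Third, for $x\to\infty$,
\begin{equation}\label{hard}
c_T-8\to(3-2\ln2)\ln4x+\ln^22-\ln2-9-\frac{\pi^2}{3},\qquad d_T\to\frac13,
\end{equation}
which reproduces the leading-power amplitude of $Z\to J/\psi\,\gamma$ \cite{WY,HP}.

Integration of eq.~(\ref{rate}) gives the width to first order in both corrections,
\begin{align}
\frac{\Gamma}{\Gamma_0}&=1+\frac{C_F\alpha_s}{4\pi}\left[42\zeta(3)+18\pi^2\ln2-\frac{457\pi^2}{32}-\frac{196}{3}\ln2-\frac{29}{6}\right]-\frac73\av{v^2}\nonumber\\
&=1-1.85\,\alpha_s-\frac73\av{v^2}.\label{width}
\end{align}
This formula holds for any $^3S_1$ quarkonium. For the $\Upsilon$, with $\alpha_s=0.18$, the radiative term lowers the width by one third. For the $J/\psi$ we use $\alpha_s=0.25$ and $\av{v^2}=0.225$, the latter being uncertain by about 0.1 \cite{v2}. Each correction is then close to $-50\%$, so eq.~(\ref{width}) cannot give a reliable number. Much of the trouble comes from the terms that grow at small $x$, and the form factors behave far better for $x\geq1$. At $x=1$, eq.~(\ref{nrqcd}) gives
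\begin{equation}\label{test}
F_L(0)=F_0\,(1-0.139-0.075)=0.208,
\end{equation}
within 3\% of the lattice value (\ref{input}). At the spacelike point $x=4$ we have $c_T=-0.990$ and $d_T=1/6$, and both corrections are small:
\begin{equation}\label{spacelike}
F_T(-3M^2)=\frac{F_0}{4}\,(1-0.026+0.038)=0.0670\pm0.0034 .
\end{equation}
The 5\% error is our estimate of the higher orders. It exceeds either correction, and also the mismatch between eqs.~(\ref{test}) and (\ref{input}).

The two physical form factors turn out to be nearly equal. Their ratio has no correction of order $v^2$, and at $s=0$ it is $1+(C_F\alpha_s/4\pi)(4\ln2-\pi^2/4)$. It is also known at the $\chi_{c1}$ pole. The amplitudes for $\chi_{c1}\to J/\psi\,\gamma$ with $\chi_{c1}$ helicities 0 and 1 are in the ratio $MF_L/(m_{\chi_{c1}}F_T)=(a_1+a_2)/(a_1-a_2)$, where $a_2=-0.0666(22)$ is the magnetic quadrupole fraction \cite{chi} and $a_1=\sqrt{1-a_2^2}$. Together with eq.~(\ref{ward}), this gives
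\begin{equation}\label{ratio}
\frac{F_L}{F_T}=1.008,\quad 1,\quad 0.992(4)\qquad\mbox{at}\qquad s=0,\quad M^2,\quad m_{\chi_{c1}}^2 .
\end{equation}
We shall use a common shape $G(t)=F_T(s)/F_T(0)$ for both form factors and allow 2\% for the deviation of their ratio from unity. With $\Gamma_{J/\psi}=92.6(1.7)$~keV \cite{PDG} and $\aem=1/137.036$, eqs.~(\ref{rate}), (\ref{ward}) and (\ref{input}) become
\begin{gather}
{\rm Br}(J/\psi\to\gamma\nu\bar\nu)=\frac{Q_c^2\aem G_F^2M^5\tilde F(0)^2}{144\pi^2\,\Gamma_{J/\psi}}\,S=3.90\times10^{-11}\,S,\label{master}\\
S=\frac32\int_0^1dt\,(1-t)^3(1+t)\,G(t)^2 .\label{S}
\end{gather}
The lowest-order shape $G=1/(1-t)$ gives $S=1$. It has a spurious pole at the edge of phase space, whereas the lightest charmonium with the quantum numbers of this channel is the $\chi_{c1}$.

Now let us bound $G$. Since $F_T$ falls as $1/s$ at large $|s|$ \cite{GKN}, we use an unsubtracted dispersion relation. In terms of $b=M^2/s'$, where $s'$ is the squared mass of the intermediate state, it reads
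\begin{equation}\label{disp}
G(t)=\int_0^{b_+}\frac{d\nu(b)}{1-bt},\qquad \int_0^{b_+}d\nu(b)=1,\qquad b_+=\frac{M^2}{m^2_{\chi_{c1}}}=0.778 .
\end{equation}
{\it We assume that the spectral measure $d\nu$ is nonnegative.} This does not follow from unitarity. It is supported by the one-loop result, since eqs.~(\ref{soft}) and (\ref{hard}), continued to $x=-|x|-i0$, give a positive spectral density both near threshold and at high energy. The effect of a violation is examined below. Under this assumption, for $0\le t\le1$,
\begin{equation}\label{bounds}
\frac{1}{1-b_-t}\le G(t)\le\frac{1}{1-b_+t},\qquad b_-=\frac13\left[\frac{F_T(0)}{F_T(-3M^2)}-1\right].
\end{equation}
These are bounds of the Pad\'e type for a Stieltjes function \cite{Baker}, and the proof is short. The upper one follows from $b\le b_+$. For the lower one, put $w=1/(1+3b)$. Then
\begin{equation}
\frac{1}{1-bt}=\frac{3}{3+t}\left[1+\frac{t}{(3+t)w-t}\right]
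\end{equation}
is convex in $w$, because the last denominator equals $3w(1-bt)>0$. The mean of $w$ is $G(-3)=1/(1+3b_-)$, and Jensen's inequality gives the result.

Eqs.~(\ref{input}) and (\ref{ratio}) give $F_T(0)=0.200(6)$, and eq.~(\ref{spacelike}) then gives $b_-=0.66(6)$. We use the low end, $b_-=0.60$. For a single pole $G=1/(1-bt)$ the integral (\ref{S}) is
\begin{equation}
S=\sum_{n=0}^\infty\frac{18\,b^n}{(n+2)(n+4)(n+5)},
\end{equation}
so that eq.~(\ref{bounds}) implies
\begin{equation}\label{Srange}
0.63\le S\le0.74 .
\end{equation}

It remains to estimate the neglected terms. The scale of the OZI-suppressed ones is set by the $\eta'$ pole. The measured ${\rm Br}(J/\psi\to\gamma\eta')=5.3\times10^{-3}$ \cite{PDG}, written as a width $\aem g^2E_\gamma^3/3$, gives $g=0.009~{\rm GeV}^{-1}$. With a decay constant $f\simeq0.14$~GeV, the pole contributes about $fg/2=6\times10^{-4}$ to $Q_cF_L(0)=0.135$. We allow 4\% of the rate for all such terms and for higher electroweak orders. We add this in quadrature to the half-width of the range (\ref{Srange}) (8\%) and to the errors from $\tilde F(0)$ (4\%), $F_L/F_T$ (4\%) and $\Gamma_{J/\psi}$ (2\%). The result is
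\begin{equation}\label{br}
{\rm Br}(J/\psi\to\gamma\nu\bar\nu)=(2.7\pm0.3)\times10^{-11}.
\end{equation}
The prediction is sharper in the region searched by BESIII. For $\sqrt s<1.2$~GeV the integral (\ref{S}) stops at $t=0.150$, and eq.~(\ref{bounds}) confines it between 0.210 and 0.216. The ratio $F_L/F_T$ hardly matters there, and we obtain
\begin{equation}\label{brcut}
{\rm Br}(J/\psi\to\gamma\nu\bar\nu;\ \sqrt s<1.2~{\rm GeV})=(0.83\pm0.05)\times10^{-11}.
\end{equation}
This number depends only weakly on the sign assumption. Even a constant form factor and the lowest-order shape give 0.192 and 0.224 for the same integral.

Our value (\ref{br}) is 2.6 times smaller than the lowest-order one. Relative to $\Gamma_0$, a factor 0.58 comes from the normalization and a factor 0.68 from the shape. It is also in conflict with Ref.~\cite{Meng}, whose central value would require $S=2.7$ in eq.~(\ref{master}). A moderate violation of the sign assumption cannot produce such a value. If $d\nu$ has a negative part of total weight $\eta$, then $|G-1|\le(1+\eta)\,b_+t/(1-b_+t)$, and therefore
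\begin{equation}
S\le0.450+0.226\,(1+\eta)+0.060\,(1+\eta)^2 .
\end{equation}
For $\eta=0.2$ the bound rises only to 0.81, and $S=2.7$ needs $\eta\gtrsim3.5$. The two lattice calculations \cite{Meng} and \cite{HPQCD} are thus very hard to reconcile, and eq.~(\ref{test}) supports the normalization of the latter. We have not identified the origin of the difference. The projection used in Ref.~\cite{Meng} does not separate $F_1$ from the other tensor structures, and the discrepancy is also numerically compatible with an overall factor of two in the amplitude. Eq.~(\ref{ward}) provides a direct test: in the normalization of that work, the longitudinal form factor at $E_\gamma=M/2$ must have magnitude $Q_c\tilde F(0)=0.135(3)$.

In conclusion, we have obtained both form factors and the width of $J/\psi\to\gamma\nu\bar\nu$ in closed form at order $\alpha_s$ and at order $v^2$, and we have fixed the end point of the spectrum nonperturbatively. These results, eqs.~(\ref{endpoint}), (\ref{cL})--(\ref{d}) and (\ref{width}), do not use the sign assumption. With that assumption and the error estimates stated above, the total branching ratio is $(2.7\pm0.3)\times10^{-11}$, and the part relevant to searches with hard photons is known to 6\%. The neutrino background is then considerably lower than previously predicted, which leaves a wider range for new physics searches at a super tau-charm factory.

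\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section*{Appendix: Derivation of the form factors}

We set the quark mass to one and take $p=P/2$, so that $p^2=1$ and $p\cdot q=x$. We write $q=x(p+z)$ with $z^2=-1$ and $p\cdot z=0$, and choose $e\cdot p=e\cdot q=0$. The spin projector is $\Pi=(\slp+1)\seps$ and the current vertex is $\Gamma=\slashed n\gamma_5$. Emission from the antiquark doubles every diagram, so we keep only emission from the quark. After a common factor $1/2x$ is removed, the tree amplitude is
\begin{equation}
A_0={\rm tr}[\Gamma\sq\se\Pi]={\rm tr}[\Gamma\sq\se\seps].
\end{equation}
For a longitudinal $J/\psi$, $\epsilon=z$, any correction is a multiple $v_TA_0$. For a transverse $J/\psi$ it has the form ${\rm tr}[\Gamma\slashed V\se\seps]$ with $V=v_q\,q+v_p\,p$. In the second case we take $n$ in the plane of $p$ and $q$, first orthogonal to $k$ and then equal to $k$. The relative corrections to the form factors are then
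\begin{equation}\label{project}
\delta_L=v_q+\frac{2-x}{2x}\,v_p,\qquad \delta_P=v_q+\frac{v_p}{2},\qquad \delta_T=v_T .
\end{equation}

The one-loop matching coefficient is given by the diagrams evaluated at threshold in $d$ dimensions, where the Coulomb singularity is absent \cite{BS}. We use the Feynman gauge and dimensional reduction with an anticommuting $\gamma_5$. All corrections are in units of $C_F\alpha_s/4\pi$, and $\Delta$ is the pole $2/(4-d)$ with the usual constants absorbed. In this scheme the on-shell constants are $\delta Z_2=\delta Z_m=-(3\Delta+5)$ \cite{DRED}. For gluon momentum $l$ we put
\begin{gather}
r_1=l+p,\qquad r_2=l-p,\qquad r_3=l+p-q,\qquad D_0=l^2,\qquad D_j=r_j^2-1,\nonumber\\
\av{f}_{ij\ldots}=\int\frac{d^dl}{i\pi^{d/2}}\,\frac{f}{D_iD_j\cdots}.
\end{gather}
Let $l_0=l\cdot p$, $\lambda=l\cdot q/x$ and $\mu=l_\perp^2$, where $l_\perp$ is the part of $l$ orthogonal to $p$ and $q$. The remaining part of $l$ is $\lambda p+(l_0-\lambda)q/x$, and
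\begin{equation}\label{ids}
2l_0=D_1-D_0=D_0-D_2,\qquad 2x(\lambda+1)=D_1-D_3,\qquad \mu=D_0+\lambda^2-2\lambda l_0 .
\end{equation}

First we list the integrals. With $\sigma=T/(1-x)$, the standard two-point functions are
\begin{gather}
\av1_{01}=\av1_{02}=\av1_{12}=\Delta+2,\qquad \av1_{13}=-\av\lambda_{13}=\Delta,\qquad\av\lambda_{23}=0,\nonumber\\
\av1_{03}=\Delta+2+2x\ell,\qquad \av1_{23}=\Delta+2-2x\sigma,\\
\av l_{02}=-\av l_{01}=\tfrac12(\Delta+1)\,p,\qquad \av l_{03}=\left[x\rho-\tfrac12(\Delta+1)\right](p-q).\nonumber
\end{gather}
The standard three-point functions are $\av1_{012}=1-\Delta/2$, $\av1_{013}=C_1$ and $\av1_{123}=-W/2x$. The identity $D_1+D_2=2D_0$ then gives $\av1_{023}=C_2$, and $\av\lambda_{012}=0$ by symmetry.

Only one four-point integral needs a separate calculation. We use
$1/(D_0D_1D_2)=(1/D_1+1/D_2)/(2D_0^2)$ and introduce Feynman parameters, which gives
\begin{equation}
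\av\lambda_{0123}=\frac12\int_0^1du\int_0^1dy\,(1-y)\left\{\frac{1-2u}{[yh+c(1-y)]^2}-\frac{1}{[y+c(1-y)]^2}\right\},
\end{equation}
with $c=2xu$ and $h=1-4(1-x)u(1-u)$. The sum of the two terms is integrable, so we have set $d=4$. One has $h-c=(1-2u)\,g$ with $g=1-2(1-x)u$. We take $1/2<x<1$, where $g>0$, and continue the result analytically. The integral over $y$ can be arranged as
\begin{equation}
\av\lambda_{0123}=\frac1{2x}\int_0^1du\left\{-\frac{\ln(h/c)}{h-c}+\frac1{uh}+\frac12\frac{d}{du}\left[\frac{\ln(h/c)}{g}-\frac{\ln c}{1-c}\right]\right\}.
\end{equation}
The first term is the Feynman representation of $C_2$. With a lower limit $u_0\to0$, the second gives $2T-\ln u_0$ and the third gives $\ln(2xu_0)$. Hence $\av\lambda_{0123}=(C_2+K)/2x$. All other integrals follow from eq.~(\ref{ids}) by cancelling denominators:
\begin{align}
\av\lambda_{013}&=\ell-C_1, & \av\mu_{013}&=\tfrac12\Delta+1-(1-x)\ell+C_1,\nonumber\\
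\av{l_0}_{023}&=-x(\sigma+\ell), & \av\mu_{023}&=\tfrac12\Delta+1+(1-x)(2\sigma+\ell)+C_2,\nonumber\\
\av\lambda_{023}&=-2\sigma-\ell-C_2, & \av{\lambda^2}_{023}&=2\sigma+\ell+C_2-\tfrac12\rho,\\
\av1_{0123}&=(\tfrac12\Delta-1-K)/2x, & \av{\lambda^2}_{0123}&=-[(2-x)\sigma+(1-x)\ell+C_2]/x,\nonumber\\
\av{l_0}_{0123}&=(C_2-C_1)/4, & \av\mu_{0123}&=-B.\nonumber
\end{align}
In the numerators, terms odd in $l_\perp$ vanish. For a transverse vector $a_\perp$, the product $\slashed l_\perp\slashed a_\perp\slashed l_\perp$ averages to $\mu\,\slashed a_\perp(4-d)/(d-2)$. It therefore integrates to $\slashed a_\perp/2$ in a vertex diagram and to zero in the box.

Now we evaluate the four diagrams. The mass-subtracted self-energy of the intermediate quark is
\begin{equation}
\av{4-2\slashed r_3}_{03}-(3\Delta+5)=-(\Delta+3+4x\ell+2x\rho)(\slp-\sq-1)+4x\ell-2x\rho .
\end{equation}
The correction to the photon vertex replaces $\se\Pi$ by
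\begin{equation}
\se\left\{2\av{D_1-\mu-(\lambda+1)\slp\sq}_{013}-1\right\}\Pi=\left\{[\Delta+1+2(1-x)\ell-2C_1]\,\se-2\ell\,\sq\se\right\}\Pi .
\end{equation}
The quark propagator is $-(\slp-\sq+1)/2x$, and
\begin{equation}
(\slp-\sq+1)\se\Pi=-\sq\se\Pi,\qquad (\slp-\sq+1)\sq\se\Pi=2(x\se+\sq\se)\Pi .
\end{equation}
These two diagrams together thus replace $\sq\se$ in ${\rm tr}[\Gamma\sq\se\Pi]$ by $Z\sq\se+2x\rho\,\se$, where $Z=-2+2(1-x)\rho+2(1-3x)\ell-2C_1$. This means
\begin{equation}\label{ab}
v_q=Z,\qquad v_p=-2x\rho,\qquad v_T=Z-2\rho .
\end{equation}
The correction to the axial vertex is $\av{{\rm tr}[\Gamma(\slashed r_3+1)Y(\slashed r_2+1)]}_{023}$ with $Y=\gamma^\alpha\sq\se\Pi\gamma_\alpha$. One finds $Y=(2\sq+4x\slashed z\slp)\se\seps$ for transverse $\epsilon$ orthogonal to $e$, and $Y=2\se\slashed z\sq$ for $\epsilon=z$. The traces give
\begin{align}
v_q&=2\av{\mu-\lambda^2+2x-2}_{023}=\Delta+3-4x\sigma+2x\rho-4(1-x)C_2,\nonumber\\
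v_p&=4x\av{\lambda^2+1}_{023}=4x(2\sigma+\ell+2C_2)-2x\rho,\nonumber\\
v_T&=2\av{D_0-\mu-2l_0+2(1-x)\lambda+2x}_{023}-1\nonumber\\
&=\Delta+1-12T+2(5x-3)\ell+2(4x-3)C_2 .\label{vertex}
\end{align}
Since $\gamma^\alpha\Pi\gamma_\alpha=-2\seps$, the box is $-4x\av{{\rm tr}[\Gamma(\slashed r_3+1)\se(\slashed r_1+1)\seps(\slashed r_2+1)]}_{0123}$. It gives
\begin{align}
v_q&=\av{(4l_0-4\lambda-2x)D_1-2xD_2-8x(l_0-\lambda)+8x+4x\mu}_{0123}\nonumber\\
&=2\Delta-4+4(2-x)(\sigma+C_2)+4(1-x)\ell-4xB,\nonumber\\
v_p&=4x\av{(\lambda-1)D_1+2\mu}_{0123}=-4x(2\sigma+\ell+2C_2)-8xB,\nonumber\\
v_T&=4\av{(l_0-1)D_1+(2-x)\mu-x\lambda^2+2x}_{0123}=2\Delta-4-4(2-x)B .\label{box}
\end{align}
We sum eqs.~(\ref{ab}), (\ref{vertex}) and (\ref{box}) and add $\delta Z_2$ to $v_q$ and $v_T$, which cancels the poles. We also add 8 to both, because eq.~(\ref{nrqcd}) is normalized to $f_{J/\psi}=\sqrt{12/M}\,\psi(0)(1-2C_F\alpha_s/\pi)$. The sum for $v_T$ is eq.~(\ref{cT}), and
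\begin{equation}
v_q=2\rho+2(1-x)\ell-2C_1+4xC_2,\qquad v_p=-4x(\rho+2B).
\end{equation}
Eqs.~(\ref{cL}) and (\ref{cP}) now follow from eq.~(\ref{project}).

For the relativistic correction, let the quarks have momenta $E\hat p\pm\kappa$, where $\hat p=P/M$, $\kappa=(0,\vec\kappa)$ and $E=M/2=\sqrt{1+\vec\kappa^{\,2}}$. With $\xi=\vec\kappa\cdot\vec\epsilon$, the spin-triplet projector is proportional to
\begin{equation}
\Pi_\kappa=E\seps-\frac{\xi\slashed\kappa}{E+1}+\slashed{\hat p}\left(\seps+\frac{\xi\slashed\kappa}{E+1}\right)-\xi-\frac12\slashed{\hat p}\,(\slashed\kappa\seps-\seps\slashed\kappa).
\end{equation}
The tree amplitude becomes ${\rm tr}[\Gamma(\sq\se-2\kappa\cdot e)\Pi_\kappa]/(E-\kappa_z)$. Averaging over the azimuth of $\vec\kappa$, and including the lowest-order term, we find
\begin{equation}
V=q-\frac{\vec\kappa_\perp^{\,2}}{E-\kappa_z}\left[\frac{q}{2(E+1)}+\hat p\right],\qquad
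v_T=\frac{1}{E-\kappa_z}\left[E-\frac{\kappa_z^2}{E+1}-\frac{\vec\kappa_\perp^{\,2}}{E_\gamma}\right].
\end{equation}
To first order in $v^2=\vec\kappa^{\,2}$, the $S$-wave averages are
\begin{equation}
v_q=1-\frac{v^2}{6},\qquad v_p=-\frac{2v^2}{3},\qquad v_T=1+\frac{v^2}{6}-\frac{2v^2}{3x}.
\end{equation}
The first two terms of $\Pi_\kappa$ show that the decay constant acquires a factor $1-v^2/6$ in the same normalization. Dividing by this factor and using eq.~(\ref{project}) gives eq.~(\ref{d}).

Finally, the coefficient of $\av{v^2}$ in eq.~(\ref{width}) is $3\int_0^1dx\,x(2-x)d_L=-7/3$. The square bracket in that equation is three times the integral of
\begin{align}
x[c_L+(1-x)c_T]={}&-2x(1-x)-2x(1-x^2)\rho-(16-14x+2x^2)\ln2x\nonumber\\
&-(32-20x-4x^2)\,T-\left(2x^2+2x-15+\frac8x\right)U\nonumber\\
&+\left(4x^2+2x-26+\frac{16}{x}\right)W .
\end{align}
We integrate by parts with $\rho=x\,d\ell/dx$ and $dU/dx=-2\ell$, and substitute $x=\cos^2\theta$ in the terms with $T$ and $W$. We also need $\int_0^1U\,dx/x=\frac{\pi^2}{4}\ln2+\frac74\zeta(3)$ and $\int_0^1W\,dx/x=\frac{\pi^2}{2}\ln2+\frac74\zeta(3)$. The six terms give, in order,
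\begin{gather}
-\frac13,\qquad \frac1{18}+\frac43\ln2-\frac{\pi^2}{8},\qquad \frac{229}{18}-\frac{29}{3}\ln2,\qquad -\frac{145}{9}-\frac{53\pi^2}{16},\nonumber\\
\frac{376}{27}-\frac{121}{9}\ln2+\frac{37\pi^2}{24}-2\pi^2\ln2-14\zeta(3),\\
-\frac{641}{54}-\frac{275\pi^2}{96}+8\pi^2\ln2+28\zeta(3),\nonumber
\end{gather}
and their sum leads to eq.~(\ref{width}).

\end{document}
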